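\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E_\lambda}
\newcommand{\cM}{\mathcal M_\lambda}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vk}{\varkappa}

\title[Sharp averaged decay over cones and curves]
{Sharp averaged decay estimates \\ for Fourier transforms of measures \\ over nondegenerate cones and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal decay rate of the $L^p$ means, $1\le p\le 2$, of the Fourier transform of a measure of finite $\alpha$-energy over the cone generated by a nondegenerate curve, in every dimension and for every $\alpha$. The same rate is optimal over curves with nonvanishing torsion in $\R^d$ when $\alpha\le d-2$. As a consequence we obtain the sharp restricted projection theorem for correlation dimension, together with sharp bounds for exceptional sets.
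\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a positive Borel measure supported in the unit ball $B(0,1)$ of $\R^n$, and let $0<\alpha<n$. The energy
\[
I_\alpha(\mu)=\iint |x-y|^{-\alpha}d\mu(x)d\mu(y)=C_{\alpha,n}\int|\widehat\mu(\xi)|^2|\xi|^{\alpha-n}d\xi
\]
controls the mean values of $\widehat\mu$ over large balls, but it gives no pointwise decay. Given a compact submanifold $\Sigma$, one asks for which $\sigma$ the inequality
\begin{equation}\label{general}
\|\widehat\mu(\lambda\,\cdot)\|_{L^p(\Sigma)}\le C\lambda^{-\sigma}I_\alpha(\mu)^{1/2},\qquad \lambda\ge1,
\end{equation}
holds. The case $p=2$ comes from Mattila's work on distance sets \cite{Ma}. The case $p=1$ describes the size of $\widehat\mu$ at a typical point of $\lambda\Sigma$, and the decay there can be much faster.

For $p=2$ the circle was settled by Mattila \cite{Ma} and Wolff \cite{Wo}, and the light cone in $\R^3$ by Erdo\u{g}an \cite{Er}. See \cite{DZ} for spheres and \cite{ChHL,Ha} for light cones in higher dimensions. For curves with nonvanishing torsion in $\R^d$, Choi, Ham and Lee \cite{CHL} found the optimal $L^2$ exponent when $\alpha\ge d-1$, and gave upper and lower bounds for smaller $\alpha$. Less is known for $p<2$. Wolff \cite{Wo} raised this problem for the circle and related it to Furstenberg sets. Sharp bounds for the circle in part of the range were obtained recently by Wu \cite{Wu} and by Cao, Guo and Li \cite{CGL}.

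In this paper we solve the problem, for all $1\le p\le2$ and all $\alpha$, when $\Sigma$ is a nondegenerate two-dimensional cone in a space of any dimension. Let $d\ge2$ and $I=[0,1]$. We consider smooth curves $\omega:I\to\R^{d+1}$ and $\gamma:I\to\R^d$ such that
\begin{equation}\label{nondeg}
\det(\omega,\omega',\dots,\omega^{(d)})\neq0,\qquad \det(\gamma',\gamma'',\dots,\gamma^{(d)})\ne0\quad\text{on } I.
\end{equation}
For example, one may take $\omega=(1,\gamma)$. We set
\[
\cM\mu(t)=\Big(\int_1^2|\widehat\mu(\lambda\theta\,\omega(t))|^2d\theta\Big)^{1/2}.
\]
Whenever $0<\alpha\le d$ we write
\[
\alpha=d-m+a,\qquad m\in\{1,\dots,d\},\quad 0<a\le1 .
\]
For $1\le p\le 2$ define
\begin{equation}\label{sigma}
\sigma_p(\alpha)=
\begin{cases}
\min\big\{\frac\alpha2,\ \frac{\alpha}{d\alpha+1},\ \frac1{dp}\big\},& 0<\alpha\le1,\\[4pt]
\min\big\{\frac{a+1}{m(a+1)+2},\ \frac{a}{m+1}+\frac{1-a}{(m+1)p},\ \frac1{mp}\big\},&1<\alpha\le d,\\[4pt]
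\frac{\alpha-d+1}2,&d<\alpha<d+1.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:cone}
Let $0<\alpha<d+1$ and $1\le p\le2$. If $\sigma<\sigma_p(\alpha)$, then
\begin{equation}\label{cone}
\|\cM\mu\|_{L^p(I)}\le C\lambda^{-\sigma}I_\alpha(\mu)^{1/2}
\end{equation}
for all $\lambda\ge1$ and all $\mu$ supported in $B(0,1)\subset\R^{d+1}$. If $\sigma>\sigma_p(\alpha)$, then \eqref{cone} fails, even when the $L^2$ norm in $\theta$ is replaced by the $L^1$ norm. In particular, $\sigma_p(\alpha)$ is the optimal exponent in \eqref{general} for the cone $\{\theta\omega(t):1\le\theta\le2,\ t\in I\}$.
\end{theorem}

Erdo\u{g}an's theorem corresponds to $d=p=2$. The same exponent governs curves, provided that $\alpha$ is not too close to $d$.

\begin{theorem}\label{thm:curve}
Let $d\ge3$, $0<\alpha\le d-2$ and $1\le p\le2$. Then
\begin{equation}\label{curve}
\|\widehat\mu(\lambda\gamma(\cdot))\|_{L^p(I)}\le C\lambda^{-\sigma}I_\alpha(\mu)^{1/2}
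\end{equation}
holds for all $\lambda\ge1$ and all $\mu$ supported in $B(0,1)\subset\R^d$ if $\sigma<\sigma_p(\alpha)$, and it fails if $\sigma>\sigma_p(\alpha)$. For $p=2$ the same is true whenever $\alpha\le d-1$.
\end{theorem}

For $p=2$ the exponent agrees with the upper bound in \cite[Proposition 4.1]{CHL}. The main point, however, is the range $p<2$, where the extremal measures are different. They are spread over boxes dual to many arcs at once. When $d-\alpha$ is large, $\sigma_1(\alpha)$ is almost twice $\sigma_2(\alpha)$. Some integer values of $\alpha$ are within reach of earlier work: for $\alpha=1$ one can derive \eqref{cone} from the maximal estimates in \cite{PYZ,Za}, and for integers $\alpha\ge2$ and $p=1$ one can derive \eqref{curve} from \cite[Theorem 2.1]{CHL}.

In the conical case $dt$ may be replaced by a measure $\nu$ on $I$ such that, for some $0<b\le1$,
\begin{equation}\label{nu}
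\nu(J)\le|J|^b\quad\text{for every interval } J.
\end{equation}
To state the result we need more notation. Let $c_i=\min\{1,(\alpha-d+i)_+\}$ for $0\le i\le d$, and let
\[
M(w)=\sum_{i=0}^dc_i\,(1-iw)_+,\qquad
\sigma_p(\alpha,b)=\min_{0\le w\le1}\max\Big\{\frac{bw+M(w)}2,\ \frac{bw}p+\frac{M(w)}{p'}\Big\}.
\]
Here $\lambda^{-M(w)}$ is the largest mass that an $\alpha$-dimensional measure can give to the box dual to an arc of length $\lambda^{-w}$. The function being minimized is convex and piecewise linear. Let $w_*$ solve $M(w_*)=bw_*$. For $b=1$, the entries in the first line of \eqref{sigma} are the values of this function at $w=0,\,w_*,\,1/d$. Those in the second line are its values at $w_*,\,1/(m+1),\,1/m$, and the last line is its value at $1/2$. It follows that $\sigma_p(\alpha,1)=\sigma_p(\alpha)$.

\begin{theorem}\label{thm:nu}
Let $0<b\le1$, $0<\alpha\le d-1+b$ and $1\le p\le2$. The estimate
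\begin{equation}\label{conenu}
\|\cM\mu\|_{L^p(d\nu)}\le C\lambda^{-\sigma}I_\alpha(\mu)^{1/2}
\end{equation}
holds uniformly over $\lambda\ge 1$, $\mu$ supported in $B(0,1)$, and $\nu$ satisfying \eqref{nu} if $\sigma<\sigma_p(\alpha,b)$. It fails if $\sigma>\sigma_p(\alpha,b)$.
\end{theorem}

These estimates have a geometric meaning. Let $\pi_t(x)=x\cdot\omega(t)$. For a Borel set $A\subset\R^{d+1}$ and almost every $t$, the Hausdorff dimension of $\pi_tA$ is $\min\{\dim A,1\}$. This was conjectured in $\R^3$ by F\"assler and Orponen \cite{FO}, and was proved in \cite{KOV,PYZ} for $d=2$ and in \cite{GGW} for all $d$. Consider instead the correlation dimension
\[
\dim_2\mu=\sup\{u:I_u(\mu)<\infty\}.
\]
For the family of all projections onto lines, $\dim_2$ behaves in the same way, by Kaufman's argument \cite{Ka} (see also \cite{HK}). For the family $\pi_t$ it does not, and the next theorem gives the exact loss. By the definition of $\sigma_1(\alpha,b)$,
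\[
2\sigma_1(\alpha,b)=
\begin{cases}
\min\big\{\alpha,\ \frac{2\alpha b}{d\alpha+b}\big\},&0<\alpha\le1,\\[4pt]
\max\big\{\frac{2ab}{ma+b},\ \frac{2(a+1)b}{m(a+1)+1+b}\big\},&1<\alpha\le d.
\end{cases}
\]

\begin{theorem}\label{thm:proj}
Let $0<b\le1$ and $0<\alpha\le d-1+b$. If $\mu\neq0$ is compactly supported in $\R^{d+1}$ and $I_\alpha(\mu)<\infty$, then
\[
\mathcal H^b\big(\{t\in I:\dim_2\pi_t\mu<2\sigma_1(\alpha,b)\}\big)=0 .
\]
Conversely, there is such a $\mu$ with $\dim_2\pi_t\mu\le2\sigma_1(\alpha,b)$ on a set of $t$ of Hausdorff dimension at least $b$. When $b=1$ this set can be taken to be all of $I$.
\end{theorem}

For example, if $\mu$ has finite $1$-energy in $\R^3$, then $\dim_2\pi_t\mu\ge2/3$ for almost every $t$, and $2/3$ cannot be improved.

\begin{rmk}
We do not determine the optimal exponent in \eqref{curve} when $d-2<\alpha<d$ and $p<2$. Our argument uses only the absolute value of an oscillatory kernel, and for curves this cannot give $\sigma>1/4$. We also leave open \eqref{conenu} for $b<1$ and $\alpha>d-1+b$, as well as the endpoint $\sigma=\sigma_p$. Unlike \cite{CHL}, we assume that the curves are $C^\infty$.
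\end{rmk}

The proof begins with the decomposition of Bourgain and Guth \cite{BG}, which was applied to curves and general measures in \cite{HL,CHL}. In those papers the broad part is estimated by Plancherel's theorem. We estimate it instead by Schur's test, on an arc that is allowed to depend on the point. The kernel is large at $(x,y)$ only when the graphs of two polynomials attached to $x$ and $y$ are nearly tangent. We show that most $x$ have few such neighbors $y$ over at least one of several separated arcs. The counting scheme goes back to Kolasa and Wolff \cite{KW}, who used that three circles have boundedly many common tangent circles. Tangency counting was applied to the light cone in $\R^3$ by Ortiz \cite{Or}, and higher order tangencies were studied by Zahl \cite{Za}. Our substitute for the three circles lemma rests on the Lipschitz dependence of the complex critical values of a polynomial on its coefficients.

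Section \ref{sec:osc} contains the weighted estimate behind all of these results (Theorem \ref{thm:osc}). In Section \ref{sec:main} we deduce the positive statements from it, and in Section \ref{sec:nec} we show that they are sharp. Theorem \ref{thm:osc} is proved in Section \ref{sec:pf}, except for the counting estimate, which is proved in Section \ref{sec:count}.

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $\lambda$, of the measures, and of the functions involved. The Fourier transform is $\widehat\mu(\xi)=\int e^{-ix\cdot\xi}d\mu(x)$.

\section{Oscillatory integral operators}\label{sec:osc}

We treat cones and curves together. Put $\vk=0$ in the conical case and $\vk=1$ in the case of curves, and let $n=d+1-\vk$. When $\vk=0$ we write $\gamma$ for $\omega$, so that \eqref{nondeg} becomes
\[
\det(\gamma^{(\vk)},\dots,\gamma^{(d)})\ne0 .
\]
When $\vk=1$ we always take $b=1$ and $d\nu=dt$.

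If $\vk=1$, let $\mathbb H=\mathbb C$ and $e(s)=e^{is}$. If $\vk=0$, let $\mathbb H=L^2(\R)$ and $e(s)(\theta)=\varphi(\theta)e^{is\theta}$. Here $\varphi$ is a real Schwartz function with $\varphi\ge1$ on $[-2,2]$ and with $\widehat\varphi$ supported in $[-\frac12,\frac12]$, so that $\langle e(s),e(s')\rangle=0$ for $|s-s'|>1$. In both cases $e:\R\to\mathbb H$ is bounded and Lipschitz. For $g:I\to\mathbb H$ define
\[
\cE g(x)=\int_I\big\langle g(t),e(\lambda x\cdot\gamma(t))\big\rangle\,d\nu(t),\qquad \|g\|_q=\|g\|_{L^q(d\nu;\mathbb H)}.
\]
We also set $\langle\mu\rangle_\alpha=\sup_{x,r}r^{-\alpha}\mu(B(x,r))$.

Let $\alpha\le d$. For $j\in\{m,m+1\}$ with $j\le d$, put
\[
a_j=\sum_{i\le j}c_i,\qquad\beta_j=\sum_{i\le j}ic_i,\qquad q_j=1+\frac{\beta_j}b .
\]
Thus $(a_m,\beta_m)=(a,ma)$ and $(a_{m+1},\beta_{m+1})=(a+1,\,m(a+1)+1)$. Let $q_*=q_{m+1}$ if $m<d$, and $q_*=\max\{2,q_d\}$ if $m=d$. Finally, let
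\[
\Psi(q)=\min_{0\le w\le1}\big((q-1)bw+M(w)\big).
\]

\begin{theorem}\label{thm:osc}
Suppose that $\vk=0$ and $\alpha\le d-1+b$, or that $\vk=1$ and $\alpha\le d-2$. Let $\mu$ be supported in $B(0,1)$ and let $\nu$ satisfy \eqref{nu}. Then, for $2\le q\le q_*$ and $\epsilon>0$,
\begin{equation}\label{osc}
\int|\cE g|^qd\mu\le C\langle\mu\rangle_\alpha\,\lambda^{-\Psi(q)+\epsilon}\|g\|_q^q .
\end{equation}
If $\vk=1$ and $q=2$, this holds for all $\alpha\le d-1$.
\end{theorem}

The function $M$ is convex and vanishes on $[1/m,1]$. It equals $a_j-\beta_jw$ on $[\frac1{j+1},\frac1j]$, and on all of $[0,\frac1d]$ if $j=d$. Hence $\Psi$ is affine on $[1,q_m]$ and on $[q_m,q_{m+1}]$, and
\begin{equation}\label{psi}
\Psi(q_j)=a_j,\qquad
\Psi(2)=\begin{cases}b/m,& ma\ge b,\\ (a+b)/(m+1),& ma\le b,\ m<d,\\ a,& ma\le b,\ m=d.\end{cases}
\end{equation}
By the Riesz--Thorin theorem it is enough to prove \eqref{osc} for $q=2$ and for those $q=q_j$ which exceed $2$. This is done in Section \ref{sec:pf}.

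\section{Proof of the estimates in Theorems \ref{thm:cone}--\ref{thm:proj}}\label{sec:main}

\begin{lemma}\label{lem:minimax}
If $\alpha\le d$, there is $q$ with $2\le q\le\min\{p',q_*\}$ and $\Psi(q)/q=\sigma_p(\alpha,b)$.
\end{lemma}

\begin{proof}
The function $\Phi(w,y)=(1-y)bw+yM(w)$ is convex in $w$ and affine in $y$. By the minimax theorem,
\[
\sigma_p(\alpha,b)=\min_w\max_{1/p'\le y\le1/2}\Phi(w,y)=\max_{1/p'\le y\le1/2}\min_w\Phi(w,y).
\]
Also $\min_w\Phi(w,1/q)=\Psi(q)/q$. Let $w_0=1/(m+2)$ if $m<d$, and $w_0=0$ if $m=d$. Then $w_0$ attains the minimum defining $\Psi(q_*)$. Moreover $M(w_0)\ge bw_0$, since $M(w_0)=(2a+1)w_0$ in the first case. So for $y\le1/q_*$ we have $\Phi(w_0,y)\le\Phi(w_0,1/q_*)=\Psi(q_*)/q_*$. Therefore the maximum is attained at some $y\ge1/q_*$.
\end{proof}

\begin{proof}[Proof of \eqref{curve} and \eqref{conenu}]
Take $q$ as in Lemma \ref{lem:minimax}. Write $\cM\mu(t)=|\widehat\mu(\lambda\gamma(t))|$ when $\vk=1$. By duality, H\"older's inequality and Theorem \ref{thm:osc},
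\begin{equation}\label{dual}
\begin{aligned}
\|\cM\mu\|_{L^p(d\nu)}&\le\sup_{\|g\|_{p'}\le1}\int|\cE g|\,d\mu
\lesssim\lambda^{-\sigma_p(\alpha,b)+\epsilon}\mu(\R^n)^{1-\frac1q}\langle\mu\rangle_\alpha^{\frac1q}\\
&\le\lambda^{-\sigma_p(\alpha,b)+\epsilon}\big(\mu(\R^n)\langle\mu\rangle_\alpha\big)^{1/2}.
\end{aligned}
\end{equation}
In the last step we used $q\ge2$ and $\mu(\R^n)\le\langle\mu\rangle_\alpha$.

We pass to the energy as in \cite{Wo}. Assume $I_\alpha(\mu)=1$, and let $U(x)=\int|x-y|^{-\alpha}d\mu(y)$. Let $\mu_k$ be the restriction of $\mu$ to $\{2^k\le U<2^{k+1}\}$. Then $\mu_k(\R^n)\le2^{-k}$ and $\mu_k(\R^n)\le\langle\mu_k\rangle_\alpha\lesssim2^k$. The terms with $2^{|k|}>\lambda^{2}$ have total mass $O(\lambda^{-2})$ and are negligible. We apply \eqref{dual} to the remaining $O(1+\log\lambda)$ terms.
\end{proof}

\begin{proof}[Proof of \eqref{cone}]
For $\alpha\le d$ this is the case $d\nu=dt$ of \eqref{conenu}. For $\alpha>d$ it suffices to take $p=2$, where the bound is a standard one (cf.\ \cite[Theorem 1]{Er}). Indeed, let $\psi\in C_c^\infty$ be equal to $1$ on $B(0,1)$, so that $|\widehat\mu|^2\lesssim|\widehat\mu|^2*|\widehat\psi|$. Since $(\theta,t)\mapsto\theta\omega(t)$ is an immersion,
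\[
\int_I\int_1^2|\widehat\psi(\lambda\theta\omega(t)-\xi)|\,d\theta dt\lesssim\lambda^{-2}(1+|\xi|/\lambda)^{-d-1}\le\lambda^{d-1-\alpha}|\xi|^{\alpha-d-1}.
\]
Integrating against $|\widehat\mu(\xi)|^2$ gives $\|\cM\mu\|_2^2\lesssim\lambda^{d-1-\alpha}I_\alpha(\mu)$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:proj}]
By scaling we may assume that $\mu$ is supported in $B(0,1)$. Let $0<u<2\sigma_1(\alpha,b)$, and note that $2\sigma_1(\alpha,b)\le1$. The Fourier formula for the energy on $\R$ gives
\[
I_u(\pi_t\mu)^{1/2}\lesssim\mu(\R^{d+1})+\sum_{k\ge0}2^{ku/2}\mathcal M_{2^k}\mu(t).
\]
By \eqref{conenu} with $p=1$, the right side is $\nu$-integrable for every $\nu$ satisfying \eqref{nu}. By Frostman's lemma, the Borel set $\{t:I_u(\pi_t\mu)=\infty\}$ has zero $\mathcal H^b$ measure. Now let $u$ increase to $2\sigma_1(\alpha,b)$ along a sequence.
\end{proof}

\section{Upper bound for $\sigma$}\label{sec:nec}

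The examples are unions of randomly translated Knapp boxes, in the spirit of \cite{Wo}.

\begin{proposition}\label{prop:nec}
Let $0<\alpha<n$. Each of \eqref{cone}, \eqref{curve} and \eqref{conenu} implies $\sigma\le\sigma_p(\alpha,b)$, where $b=1$ in the first two cases. This remains true if $\cM\mu$ is defined with the $L^1$ norm in $\theta$.
\end{proposition}

\begin{proof}
Passing to a subinterval when $\vk=1$, we may assume that $\gamma$ does not vanish. Fix $w\in[0,1]$. Let $\lambda$ be large and such that $n_0=\ell^{-b}$ is an integer, where $\ell=\lambda^{-w}$. Consider the $n_0$ intervals $\tau=[t_\tau,t_\tau+\ell]$ with $t_\tau\in\{0,1/n_0,\dots,1-1/n_0\}$, and let $G_\lambda$ be their union. Normalized Lebesgue measure $\nu$ on $G_\lambda$ satisfies \eqref{nu} up to a constant factor. It equals $dt$ when $b=1$.

Let $h_i=\min\{1,\lambda^{-1}\ell^{-i}\}$ and $\fm=\prod_{i=\vk}^dh_i^{c_i}=\lambda^{-M(w)}$. Fix a smooth function $\psi\ge0$, $\psi\ne0$, which is supported in a sufficiently small ball about the origin and has $\widehat\psi\ge0$. Let $\psi_\tau$ be the probability density proportional to
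\[
\psi\big(x\cdot\gamma^{(\vk)}(t_\tau)/h_\vk,\ \dots,\ x\cdot\gamma^{(d)}(t_\tau)/h_d\big).
\]
By Taylor's formula,
\begin{equation}\label{flat}
|\lambda x\cdot(\gamma(t)-\vk\gamma(t_\tau))|\le1/10,\qquad x\in\operatorname{supp}\psi_\tau,\quad t\in\tau .
\end{equation}
Put $\phi_\tau(x)=\psi_\tau(x)\big(1+\vk\cos(\lambda x\cdot\gamma(t_\tau))\big)$. Since $\widehat{\psi_\tau}\ge0$, we have $\widehat{\phi_\tau}(\xi)\sim1$ at the points $\xi=\lambda\theta\gamma(t)$, $t\in\tau$. Here $1\le\theta\le2$ if $\vk=0$, and $\theta=1$ if $\vk=1$. The mass that $\phi_\tau$ gives to a ball of radius $r$ is
\[
\lesssim\prod_i\min\{1,r/h_i\}\le\min\{r^\alpha/\fm,\ (\lambda r)^n\}.
\]
Therefore $I_\alpha(\phi_\tau)\lesssim\fm^{-1}\log\lambda$.

Choose $n_1=\min\{n_0,\lceil1/\fm\rceil\}$ of the intervals, and let $n_2=\lceil1/(n_1\fm)\rceil$. Define
\[
d\mu=\fm\sum_{\tau\text{ chosen}}\ \sum_{k=1}^{n_2}\phi_\tau(x-y_{\tau,k})\,dx,
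\]
where the $y_{\tau,k}$ are independent and uniformly distributed in $B(0,1/2)$. Since $n_1n_2\fm\sim1$ and $\alpha<n$, the cross terms contribute $O(1)$ to the expected energy. Hence $\mathbb E I_\alpha(\mu)\lesssim\log\lambda$.

Let $\tau$ be a chosen interval and let $\xi$ be as above. The $n_2$ terms of $\widehat\mu(\xi)$ which belong to $\tau$ are independent, have modulus $\sim\fm$, and have variance $\sim\fm^2$, because $|\xi|$ is large. By symmetrization and Khintchine's inequality, $\mathbb E|\widehat\mu(\xi)|\gtrsim\fm\, n_2^{1/2}$. We integrate in $\theta$ when $\vk=0$, and use Minkowski's inequality in $t$. The assumed estimate then gives
\[
\lambda^{-\sigma}(\log\lambda)^{1/2}\gtrsim\fm\, n_2^{1/2}(n_1/n_0)^{1/p}\sim\min\big\{(\fm\ell^b)^{1/2},\ \fm^{1/p'}\ell^{b/p}\big\}.
\]
Let $\lambda\to\infty$, and then minimize over $w$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:proj}]
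The minimum defining $\sigma_1(\alpha,b)$ is attained at some $w\le w_*$. For this $w$ we have $M(w)\ge bw$, and so $n_1=n_0$ and $\fm\ell^b=\lambda^{-2\sigma_1(\alpha,b)}$. Fix a realization $\mu_\lambda$ of the measure above with $I_\alpha(\mu_\lambda)\lesssim\log\lambda$. Let $t\in\tau$. By \eqref{flat}, $\pi_t$ maps each of the $n_2$ pieces belonging to $\tau$ into an interval of length $1/\lambda$. Hence
\[
I_u(\pi_t\mu_\lambda)\gtrsim\lambda^un_2\fm^2\sim\lambda^{u-2\sigma_1(\alpha,b)},\qquad t\in G_\lambda .
\]
Take a rapidly increasing sequence $\lambda_k$ and put $\mu=\sum_k2^{-k}(\log\lambda_k)^{-1/2}\mu_{\lambda_k}$. Then $I_\alpha(\mu)<\infty$, since $I_\alpha^{1/2}$ is subadditive. On the other hand, $I_u(\pi_t\mu)=\infty$ whenever $u>2\sigma_1(\alpha,b)$ and $t\in\bigcap_kG_{\lambda_k}$. This intersection is $I$ if $b=1$ or $w=0$. Otherwise it has Hausdorff dimension $b$ (see \cite[Example 4.7]{Fa}).
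\end{proof}

\section{Proof of Theorem \ref{thm:osc}}\label{sec:pf}

We may assume that $\langle\mu\rangle_\alpha\le1$ and that $\lambda$ is large.

\subsection{\it Reduction to polynomial curves}
Fix a small $\epsilon_0>0$, and divide $I$ into $O(\lambda^{\epsilon_0})$ intervals of length at most $\lambda^{-\epsilon_0}$. At the cost of a factor $\lambda^{q\epsilon_0}$, we may suppose that $g$ is supported in one of them, say $I_0$. Replacing $\gamma$ on $I_0$ by its Taylor polynomial of degree $N=d+\lceil10/\epsilon_0\rceil$ changes $\cE g$ by $O(\lambda^{-9}\|g\|_q)$ on $B(0,1)$. So we assume that $\gamma$ is a polynomial of degree at most $N$. Its derivatives on $I_0$ are uniformly bounded, and the determinant in \eqref{nondeg} is uniformly bounded below.

Let $K=\lceil\lambda^{\epsilon_1}\rceil$, where $\epsilon_1$ is much smaller than $\epsilon_0$. We write $X\lessapprox Y$ if $X\le CK^CY$, where $C$ may depend on $N$ but not on $\epsilon_1$. Powers of $\log\lambda$ are at most $K$. It suffices to prove \eqref{osc} with $\lambda^\epsilon$ replaced by $K^C$.

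\subsection{\it Rescaling of measure}
Fix an interval $\tau=[t_0,t_0+\ell]\subset I_0$, and note that $\ell\le K^{-d-1}$. For $x\in\R^n$ let
\[
P_x(u)=\lambda x\cdot\gamma(t_0+\ell u)=\sum_{i=0}^Nz_i(x)u^i,\qquad\|x\|=\max_{\vk\le i\le d}|z_i(x)|,\qquad R_i=\lambda\ell^i .
\]
We have $|z_i(x)|\lesssim R_i|x|$, and by nondegeneracy $|x|\lesssim\|x\|/R_d$. Hence
\begin{equation}\label{tail}
|z_i(x)|\lesssim\ell\|x\|,\qquad i>d .
\end{equation}

\begin{lemma}\label{lem:mass}
Let $j\in\{m,m+1\}$, $j\le d$, and put $\fm_j=\lambda^{-a_j}\ell^{-\beta_j}$. For $x_0\in\R^n$ and $\rho>0$,
\[
\mu\{x:\|x-x_0\|\le\rho\}\lesssim\fm_j\,\rho^{a_j}\prod_{j<i\le d}\min\{1,\rho/R_i\}.
\]
\end{lemma}

\begin{proof}
Use the coordinates $x\cdot\gamma^{(i)}(t_0)$, $\vk\le i\le d$. The part of the set which lies in $B(0,1)$ is contained in a box with sides $\lesssim h_i=\min\{1,\rho/R_i\}$, and $h_i$ is nondecreasing in $i$. This box is covered by $O(\prod_{i>m}h_i/h_m)$ balls of radius $h_m$. Its mass is therefore $\lesssim h_m^a\prod_{i>m}h_i$. Now use $h_i\le\rho/R_i$ for $i\le j$.
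\end{proof}

\subsection{\it Kernel estimates}
Let $\mathcal J$ be the partition of $[0,1]$ into closed intervals of length $K^{-d-2}$. We call members of $\mathcal J$ \emph{separated} if their mutual distances are at least $1/K$. Write $g_\tau=g\mathbf 1_\tau$ and $g_J=g\mathbf 1_{t_0+\ell J}$. If $T$ is the operator $g\mapsto\cE g_J$, then $TT^*$ has kernel
\[
\mathcal K_J(x,y)=\int_{t_0+\ell J}\big\langle e(\lambda y\cdot\gamma(t)),e(\lambda x\cdot\gamma(t))\big\rangle\,d\nu(t).
\]
For $x\in B(0,2)$, let $s_J(x)$ be the largest $s\in(0,1]$ for which there is $u\in J$ with
\begin{equation}\label{tangent}
|P_x^{(i)}(u)|\le s^{-i}\quad\text{for all } i\ge\vk .
\end{equation}
Put $s_J(x)=0$ if there is no such $s$. Otherwise $s_J(x)\gtrsim1/\lambda$.

\begin{lemma}\label{lem:kernel}
For $x,y\in B(0,1)$ we have $|\mathcal K_J(x,y)|\lesssim(\ell\, s_J(x-y))^b$.
\end{lemma}

\begin{proof}
Let $P=P_{x-y}$ and $s=s_J(x-y)$. If $s>1/2$, use $\nu(\tau)\le\ell^b$. If $s=0$, then $\vk=0$ and $|P|>1$ on $J$, so the kernel vanishes. In the remaining case, at each $u\in J$ there is $i\ge\vk$ with $|P^{(i)}(u)|>(2s)^{-i}$. Hence $J$ splits into $O(1)$ intervals, on each of which $P'$ is monotone and $|P^{(i)}|\ge(2s)^{-i}$ for a fixed $i$. When $\vk=1$ we apply van der Corput's lemma on each interval. When $\vk=0$, the kernel is bounded by a constant times the $\nu$-measure of the set corresponding to $\{u\in J:|P(u)|\le1\}$. By the sublevel set estimate, the latter is a union of $O(1)$ intervals of length $O(s)$, and we use \eqref{nu}.
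\end{proof}

Let $(r,s)$ range over pairs of dyadic numbers with $1\le r\lesssim\lambda$ and $1/\lambda\lesssim s\le1$. There are $O((\log\lambda)^2)$ such pairs. Let
\[
Z_J(r,s)=\{x\in B(0,2):\ s_J(x)\ge s,\ r/2<\|x\|\le r\},
\]
where the condition $r/2<\|x\|$ is omitted if $r=1$. By Lemma \ref{lem:kernel},
\begin{equation}\label{kernel}
|\mathcal K_J(x,y)|\lesssim\ell^b\sum_{r,s}s^b\,\mathbf 1_{Z_J(r,s)}(x-y).
\end{equation}

At distance $r$ only some of the coefficients of $P_x$ matter. Given $j\in\{m,m+1\}$ with $j\le d$, let $D=D_j(r)$ be the smallest integer in $[j,d]$ such that $D=d$ or $R_{D+1}\le r/K$. Then
\begin{equation}\label{Ri}
R_i>r/K\quad\text{for } j<i\le D .
\end{equation}
Let $r\ge2$ and $x\in Z_J(r,s)$. By the choice of $D$ and \eqref{tail}, $|z_i(x)|\lesssim r/K$ for all $i>D$. Consequently
\begin{equation}\label{big}
\max_{\vk\le i\le D}|P_x^{(i)}(u)|\gtrsim r\quad\text{for every } u\in[0,1].
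\end{equation}
Comparing this with \eqref{tangent}, we see that for all $r\ge1$
\begin{equation}\label{rs}
Z_J(r,s)\ne\emptyset\quad\Longrightarrow\quad rs^D\lesssim1 .
\end{equation}

\subsection{\it The counting estimate}
For a Borel set $E\subset B(0,1)$ put
\[
n_J(x;r,s)=\mu\{y\in E:x-y\in Z_J(r,s)\}.
\]
The following proposition is the heart of the proof. It is proved in Section \ref{sec:count}.

\begin{proposition}\label{prop:count}
Let $j\in\{m,m+1\}$, $2\le j\le d$, and suppose that
\begin{equation}\label{chi}
0<\chi\le\min\Big\{a_j,\ \frac{2a_j}{q_j},\ \frac b{1+\vk}\Big\}.
\end{equation}
Let $V=\mu(E)>0$ and $V_r=\min\{V,\fm_jr^{a_j}\}$. There is $E'\subset E$ with $\mu(E')\ge V/2$ which has the following property. For every $x\in E'$ and every pair $(r,s)$, among any $d+1$ separated intervals of $\mathcal J$ at least one satisfies
\begin{equation}\label{count}
s^b\,n_J(x;r,s)\lessapprox\fm_j^{\chi/a_j}V_r^{1-\chi/a_j}.
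\end{equation}
\end{proposition}

\subsection{\it Estimate for the broad part}
Let $H=\lceil(\log\lambda)^3\rceil$ and
\[
B_\tau g(x)=\max_{J_1,\dots,J_H\text{ separated}}\ \min_{1\le l\le H}|\cE g_{J_l}(x)|.
\]

\begin{proposition}\label{prop:broad}
Under the assumptions of Theorem \ref{thm:osc}, if $q=2$ or $q=q_j>2$, then
\[
\int(B_\tau g)^qd\mu\lessapprox\lambda^{-\Psi(q)}\|g_\tau\|_q^q .
\]
\end{proposition}

\begin{proof}
We have $B_\tau g\lesssim\|g_\tau\|_q$, and values below $\lambda^{-2}\|g_\tau\|_q$ are negligible. So it is enough to prove the weak type bound. Let $E=\{x\in B(0,1):B_\tau g(x)>v\}$ and $V=\mu(E)$, and assume $V>0$.

Suppose that $j$ and $\chi$ are as in Proposition \ref{prop:count}, and let $x\in E'$. There are $H$ separated intervals with $|\cE g_J(x)|>v$. For each pair $(r,s)$ at most $d$ of them violate \eqref{count}. By the choice of $H$, one of them satisfies \eqref{count} for all pairs simultaneously. Thus $E'=\bigcup_JE_J$, where on $E_J$ we have $|\cE g_J|>v$ and \eqref{count} holds for all $(r,s)$. Suppose that
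\begin{equation}\label{Lambda}
\ell^bs^b\,n_J(x;r,s)\lessapprox\Lambda\quad\text{for all } J,\ x\in E_J,\ (r,s).
\end{equation}
By \eqref{kernel} and Schur's test on $L^2(E_J,d\mu)$, we get $\int_{E_J}|\cE g_J|^2d\mu\lessapprox\Lambda\|g_J\|_2^2$. Summing over $J$,
\begin{equation}\label{weak}
v^2V\lessapprox\Lambda\|g_\tau\|_2^2 .
\end{equation}

\emph{The case $q=q_j>2$.} We take $\chi=2a_j/q$. The last condition in \eqref{chi} reads
\[
2(1+\vk)a_j\le\beta_j+b .
\]
For $\vk=0$ this is clear if $m\ge2$. If $m=1$, then $a\le b$ by assumption, so $q_m\le2$ and $j=2$, and the inequality is again $a\le b$. For $\vk=1$ it follows from $m\ge3$ and $a\le1$. In all cases $j\ge2$. So \eqref{Lambda} holds with $\Lambda=\ell^b\fm_j^{2/q}V^{1-2/q}$. By \eqref{weak}, H\"older's inequality and $\nu(\tau)\le\ell^b$,
\[
v^qV\lessapprox\ell^{bq/2}\fm_j\|g_\tau\|_2^q\le\ell^{b(q-1)}\fm_j\|g_\tau\|_q^q=\lambda^{-a_j}\|g_\tau\|_q^q .
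\]
This is the desired bound, by \eqref{psi}.

\emph{The case $q=2$.} Decreasing $\alpha$ preserves the condition $\langle\mu\rangle_\alpha\le1$. So by \eqref{psi} we may assume $ma\le b$. We need \eqref{Lambda} with $\Lambda=\lambda^{-\Psi(2)}$.

Suppose first that $m=d$, or that $m<d$ and $r\ge KR_{m+1}$. Then $D_m(r)=m$. By \eqref{rs} and Lemma \ref{lem:mass} with $j=m$, for every $x$ and $J$,
\begin{equation}\label{far}
\ell^bs^b\,n_J(x;r,s)\lesssim\ell^br^{-b/m}\fm_mr^a=\lambda^{-a}(\ell^m/r)^{\frac bm-a}.
\end{equation}
If $m=d$, this is at most $\lambda^{-a}$. In that case Proposition \ref{prop:count} is not needed, and \eqref{weak} holds with $E_J=E\cap\{|\cE g_J|>v\}$. If $m<d$, then
\[
r\ge\max\{1,R_{m+1}\}\ge R_{m+1}^{m/(m+1)}=\lambda^{m/(m+1)}\ell^m,
\]
so \eqref{far} is at most $\lambda^{-(a+b)/(m+1)}$.

It remains to consider $m<d$ and $r<KR_{m+1}$. We use Proposition \ref{prop:count} with $j=m+1$ and $\chi=(a+b)/(m+1)$. Clearly $\chi\le a_j$. Also $\chi\le b/m\le b/(1+\vk)$, since $m\ge2$ when $\vk=1$. The condition $\chi\le2a_j/q_j$ reads
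\[
(a+b)(ma+m+1+b)\le2b(m+1)(a+1).
\]
This holds at $a=0$ and at $a=b$, and hence on $[0,b]$ by convexity. Now \eqref{count} gives, for $x\in E_J$,
\[
\ell^bs^b\,n_J(x;r,s)\lessapprox\ell^b\fm_jR_{m+1}^{a_j-\chi}=\lambda^{-\chi}\ell^{a+b-(m+1)\chi}=\lambda^{-\Psi(2)}.\qedhere
\]
\end{proof}

\subsection{\it Proof of Theorem \ref{thm:osc}}
Divide $\tau$ into $K$ equal intervals $\tau'$. Call $\tau'$ significant at $x$ if $|\cE g_{\tau'}(x)|\ge|\cE g_\tau(x)|/(2K)$. If fewer than $2H$ intervals are significant, then $|\cE g_\tau(x)|\le4H\max_{\tau'}|\cE g_{\tau'}(x)|$. Otherwise there are $H$ pairwise nonadjacent significant intervals. Each of them contains an interval $t_0+\ell J$ with $|\cE g_J(x)|\ge K^{-d-1}|\cE g_{\tau'}(x)|$. Hence in either case
\[
|\cE g_\tau(x)|\le4H\max_{\tau'}|\cE g_{\tau'}(x)|+2K^{d+2}B_\tau g(x).
\]
We iterate this inequality, starting from $I_0$, until the intervals have length at most $\lambda^{-2/b}$. The number of steps is $O(1/\epsilon_1)$, so the factors $4H$ accumulate to a power of $\log\lambda$. We obtain
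\[
|\cE g|^q\lessapprox\sum_\tau(B_\tau g)^q+\sum_{\tau\text{ final}}|\cE g_\tau|^q,
\]
where the first sum is over the intervals of all generations. For a final interval, H\"older's inequality gives $|\cE g_\tau|^q\lesssim\lambda^{-2}\|g_\tau\|_q^q$, and $\Psi(q)\le2$. The intervals of each generation have disjoint interiors, and $\nu$ has no atoms. Therefore Proposition \ref{prop:broad} yields \eqref{osc} for $q=2$ and for $q=q_j>2$. As noted in Section \ref{sec:osc}, this completes the proof. \qed

\section{Proof of Proposition \ref{prop:count}}\label{sec:count}

We keep the notation of Section \ref{sec:pf}.

\subsection{\it Geometric observations}
For a polynomial $Q$, let $\|Q\|$ be the largest absolute value of its coefficients. The first lemma says that the polynomials with a small critical value near a given point lie close to a few Lipschitz graphs of small slope.

\begin{lemma}\label{lem:crit}
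Let $u_0\in[0,1]$, $0<\eta<1/2$ and $r,\rho>0$. Let $\mathcal Q$ be a set of real polynomials of degree at most $N$ with $\|Q\|\lesssim r$ and $\|Q'\|\gtrsim r$. Suppose that for each $Q\in\mathcal Q$ there is $\zeta\in\mathbb C$ with
\[
|\zeta-u_0|<\eta,\qquad Q'(\zeta)=0,\qquad|Q(\zeta)|\le\rho .
\]
Then $\mathcal Q$ can be divided into $O(\eta^{-N(N+1)})$ classes such that, whenever $Q_0$ and $Q_1$ are in the same class,
\[
|(Q_1-Q_0)(u_0)|\le2\rho+C\eta\|Q_1-Q_0\| .
\]
\end{lemma}

\begin{proof}
Let $Q\in\mathcal Q$. There is a circle with center $u_0$ and radius in $[\eta,2\eta]$ whose distance from each root $\zeta_k$ of $Q'$ is at least $\eta/(2N)$. On this circle $|\zeta-\zeta_k|\gtrsim\eta(1+|\zeta_k|)$. Factoring $Q'$, we get $|Q'|\gtrsim\eta^Nr$ there. Cover $\mathcal Q$ by $O(\eta^{-N(N+1)})$ balls of radius $c\eta^Nr$ centered in $\mathcal Q$, with $c$ small. Fix one ball, and take the circle associated with its center. By Rouch\'e's theorem, all polynomials $Q$ in the ball have the same number $N_0\le N$ of critical points inside the circle, counted with multiplicity, and none on it. Let $v_1(Q)\le\dots\le v_{N_0}(Q)$ be the real parts of the corresponding critical values.

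Let $Q_0,Q_1$ be in the ball, and put $\psi=Q_1-Q_0$ and $Q_y=Q_0+y\psi$ for $0\le y\le1$. The critical points of $Q_y$ inside the circle are algebraic functions of $y$. They can be labeled as continuous functions $\zeta_k(y)$ which are smooth outside a finite set. Since $Q_y'(\zeta_k(y))=0$, outside this set
\[
\frac d{dy}Q_y(\zeta_k(y))=\psi(\zeta_k(y))=\psi(u_0)+O(\eta\|\psi\|).
\]
So each critical value changes by $\psi(u_0)+O(\eta\|\psi\|)$ as $y$ goes from $0$ to $1$. As $\psi(u_0)$ is real, the same is true of each of the ordered values $v_k$. Every $Q\in\mathcal Q$ in the ball has an index $k$ with $|v_k(Q)|\le\rho$. We classify $Q$ by the ball and by this index.
\end{proof}

We now bound the mass of the points which are neighbors of $L$ given points over $L$ separated intervals.

\begin{lemma}\label{lem:star}
Let $D=D_j(r)$, and let $k$ and $L\le d+1$ be integers with $\vk\le k\le D-2$ and
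\begin{equation}\label{hermite}
(k+1-\vk)L\ge D+1-\vk .
\end{equation}
Suppose that $rs^D\lesssim1$ and $rs^{k+1}\ge K^{d(d+2)}$, and put
\[
\delta=(rs^{k+1})^{-1/(D-k-1)},\qquad\rho=\delta s^{-k-1}=r\delta^{D-k}.
\]
If $J_1,\dots,J_L$ are separated and $y_1,\dots,y_L\in B(0,1)$, then
\[
\mu\{x:x-y_l\in Z_{J_l}(r,s)\text{ for all } l\}\lessapprox\fm_jW,\qquad W=\rho^{a_j}(\rho/r)^{D-j}.
\]
\end{lemma}

\begin{proof}
The assumptions give $s\lesssim\delta\le K^{-d-2}$. Let $X$ be the part of the set which lies in $B(0,1)$. Fix $x\in X$ and $l$, and let $P=P_{x-y_l}$. Choose $u\in J_l$ as in \eqref{tangent}. Since $s^{-k-1}\le r/K$, \eqref{big} shows that $|P^{(i_0)}(u)|\gtrsim r$ for some $i_0$ with $k+2\le i_0\le D$.

Let $\vk\le i\le k$ and $Q=P^{(i)}$. Then $\|Q\|\lesssim r$ and $\|Q'\|\gtrsim r$, and $Q'$ is not constant. Let $\zeta$ be a complex root of $Q'$ nearest to $u$, and let $\Delta=|\zeta-u|$. We claim that
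\begin{equation}\label{root}
\Delta\lesssim\delta,\qquad|Q(\zeta)|\lesssim\rho .
\end{equation}
If $\Delta>0$, write $Q'(u+h)=Q'(u)\prod_f(1-h/h_f)$, where $|h_f|\ge\Delta$. Differentiating $i_0-i-1$ times gives $r\lesssim|Q'(u)|\Delta^{-(i_0-i-1)}$. Therefore
\[
\Delta^{i_0-i-1}\lesssim s^{-i-1}/r=s^{k-i}\delta^{D-k-1}\lesssim\delta^{D-i-1}\le\delta^{i_0-i-1}.
\]
The product formula also shows that $|Q'|\lesssim|Q'(u)|$ on the segment from $u$ to $\zeta$. So, whether or not $\Delta=0$, we have $|Q(\zeta)|\lesssim s^{-i}+\delta s^{-i-1}\lesssim\rho$. This proves \eqref{root}.

Let $u_l$ be the center of $J_l$, and let $\eta=K^{-d-1}$. By \eqref{root}, $|\zeta-u_l|<\eta$. We apply Lemma \ref{lem:crit} to the set $\{P^{(i)}_{x-y_l}:x\in X\}$ for each pair $(i,l)$. This divides $X$ into $\lessapprox1$ classes such that, for $x,x'$ in the same class,
\begin{equation}\label{jets}
|P^{(i)}_{x-x'}(u_l)|\lesssim\rho+\eta\|x-x'\|,\qquad\vk\le i\le k,\quad1\le l\le L .
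\end{equation}
Subdivide each class so that the coordinates $z_{D+1}(x),\dots,z_d(x)$ vary by at most $\rho$ on each piece. The total number of pieces is $\lessapprox\prod_{D<i\le d}\max\{1,R_i/\rho\}$.

Let $x,x'$ lie in one piece, and put $\psi(u)=\sum_{i=\vk}^Dz_i(x-x')u^i$. By \eqref{tail} and $\ell\le\eta$, the bounds \eqref{jets} hold with $\psi$ in place of $P_{x-x'}$. The polynomial $\psi^{(\vk)}$ has degree at most $D-\vk$. By \eqref{hermite}, these bounds control at least $D+1-\vk$ of its Hermite data, at nodes which are $1/K$-separated. Newton's interpolation formula gives
\[
\|x-x'\|\lesssim K^d(\rho+\eta\|x-x'\|).
\]
Since $K^d\eta=1/K$, it follows that $\|x-x'\|\lesssim K^d\rho$. We apply Lemma \ref{lem:mass} to each piece and sum. By \eqref{Ri},
\[
\mu(X)\lessapprox\fm_j\rho^{a_j}\prod_{j<i\le D}\min\{1,\rho/R_i\}\lessapprox\fm_j\rho^{a_j}(\rho/r)^{D-j}.\qedhere
\]
\end{proof}

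\subsection{\it Choice of the parameters}

\begin{lemma}\label{lem:param}
Let $j$ and $\chi$ be as in Proposition \ref{prop:count}, and let $j\le D\le d$. There are integers $k\ge\vk$ and $L\le d+1$ such that \eqref{hermite} holds, $(k+1)\chi\le b$, and either $k\ge D-1$ or
\begin{equation}\label{gain}
b+\frac{(D-k)(a_j+D-j)}L\ge D\chi .
\end{equation}
\end{lemma}

\begin{proof}
Put $A=a_j/b$, $B=A+D-j$ and $h=\chi/b\le1$. Since $b\le1$, \eqref{gain} follows from
\[
F:=\frac1D+\frac{(D-k)B}{LD}\ge h .
\]
By \eqref{chi} and $b\le 1$,
\[
h\le\frac{2A}{jA+1}\quad\text{if } j=m,\qquad\quad h\le\frac{2A}{(j-1)A+2}\ \text{ and }\ A\ge1\quad\text{if } j=m+1 .
\]
Unless stated otherwise we take $k=\vk$ and $L=D+1-\vk$. Then $(k+1)\chi\le b$ by \eqref{chi}, and $F\ge(B+1)/(D+1)$. The latter is clear for $\vk=0$. For $\vk=1$ it is equivalent to $B\le D$, which holds because $A=a_j\le j$.

\emph{The case $D>j$.} Here $F\ge\min\{1,(A+2)/(j+2)\}$. So $F\ge h$ follows from $jA^2-3A+2\ge0$ when $j=m$, and from $(j-1)A^2-4A+4\ge0$ when $j=m+1$. Both inequalities hold for $j\ge2$.

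\emph{The case $D=j=m+1$.} If $j\ge3$, then $(A+1)/(j+1)\ge h$ follows from $((j-1)A-2)(A-1)\ge0$. If $j=2$ and $\vk=1$, then $k=D-1$. If $j=2$ and $\vk=0$, then $F=\frac12+\frac A3\ge\frac{2A}{A+2}$, since $2A^2-5A+6>0$.

\emph{The case $D=j=m$.} Put $G=(m-k)/(Lm)$ and $y=mA$. It suffices that $(1+Gy)(1+y)\ge2y$. This holds for all $y\ge0$ if
\[
G\ge3-2\sqrt2=0.171\ldots
\]
For $m\le4$ we keep the choice above. If $\vk=0$, then $G=1/(m+1)\ge1/5$. If $\vk=1$, then $k=D-1$ for $m=2$, while $G=2/9$ for $m=3$ and $G=3/16$ for $m=4$.

For $m\ge5$ we take $L=3$, with $k=\lfloor m/3\rfloor$ if $\vk=0$ and $k=\lceil m/3\rceil$ if $\vk=1$. Then \eqref{hermite} holds, and $G\ge2(m-1)/(9m)\ge8/45>3-2\sqrt2$. Moreover $k+1\le(m+\vk)/2$. Finally $h\le2/(m+\vk)$, since $A\le1$ when $\vk=1$. Hence $(k+1)\chi\le b$.
\end{proof}

\subsection{\it Proof of Proposition \ref{prop:count}}
Fix $(r,s)$ and let $D=D_j(r)$. By \eqref{rs} we may assume $rs^D\lesssim1$. Take $k$ and $L$ from Lemma \ref{lem:param}, and put $U=V_r/\fm_j\le r^{a_j}$. By Lemma \ref{lem:mass}, $n_J(x;r,s)\lesssim V_r$ for all $x$ and $J$.

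Suppose that $rs^{k+1}<K^{d(d+2)}$, as is always the case when $k\ge D-1$. Then
\[
s^bU^{\chi/a_j}\le s^br^\chi\lessapprox s^{b-(k+1)\chi}\le1,
\]
and \eqref{count} holds for all $x$ and $J$.

Otherwise Lemma \ref{lem:star} applies and \eqref{gain} holds. Let $J_1,\dots,J_L$ be separated. By Fubini's theorem,
\[
\int_E\prod_{l=1}^Ln_{J_l}(x;r,s)\,d\mu(x)=\int_{E^L}\mu\{x\in E:x-y_l\in Z_{J_l}(r,s)\text{ for all } l\}\,d\mu(y_1)\cdots d\mu(y_L).
\]
The last integrand vanishes unless $\|y_l-y_1\|\le2r$ for all $l$. So the integral is $\lessapprox\fm_jW\,V\,V_r^{L-1}$. There are $\lessapprox1$ choices of $(r,s)$ and of $J_1,\dots,J_L$. By Chebyshev's inequality, after removing from $E$ a set of measure at most $V/2$, we have for all of these choices
\[
\min_ln_{J_l}(x;r,s)\lessapprox V_r\min\{1,(W/U)^{1/L}\}.
\]
Let $E'$ be the remaining set. Since $L\le d+1$, it only remains to show that
\begin{equation}\label{last}
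s^bU^{\chi/a_j}\min\{1,(W/U)^{1/L}\}\lesssim1\quad\text{for } 0<U\le r^{a_j}.
\end{equation}
Note that $W\le\rho^{a_j}\le r^{a_j}$. The left side of \eqref{last} increases for $U\le W$ and is a constant times a power of $U$ for $U\ge W$. So it suffices to check $U=W$ and $U=r^{a_j}$. At $U=W$ it is at most
\[
s^b\rho^\chi\le s^{b-(k+1)\chi}\le1 .
\]
At $U=r^{a_j}$ we use $r=s^{-k-1}\delta^{-(D-k-1)}$, $\rho/r=\delta^{D-k}$ and $s\lesssim\delta$. The left side then equals
\[
s^{b-(k+1)\chi}\,\delta^{\frac{(D-k)(a_j+D-j)}L-(D-k-1)\chi}\lesssim\delta^{\,b+\frac{(D-k)(a_j+D-j)}L-D\chi}\le1,
\]
by \eqref{gain}. This proves \eqref{last}, and with it the proposition. \qed

\end{document}
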